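\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Stealthy cross-sections and cosine crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of Bj\"orklund's theorem on
stealthy point processes. The theorem realizes any lattice-induced
$\R^d$-action by a generating stealthy Delone cross-section, and has
a converse on the line. Our point sets are the crossings of a cosine
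with a band-limited function. The Fourier series of the sawtooth
expands their counting function in Chebyshev polynomials, and both
the spectral gap and generation are read off from this one identity.
For the converse, the eigenfunction is obtained as an explicit limit.
We also show that, over a nontrivial weakly mixing base, a continuous
Bartlett component is present for every generating Delone
cross-section.
\end{abstract}

\maketitle

\section{Introduction}

Bj\"orklund \cite{Bjo26} showed that an exact spectral gap at the
origin is compatible with any dynamics induced from a lattice. His
point sets are zero sets of entire functions, and their three
essential properties come from three different theorems of complex
analysis. We use point sets whose counting function can be written
down, and obtain all three properties from that formula.

\subsection{Stealthiness and cross-sections}

We keep the definitions of \cite{Bjo26}. A configuration is the
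counting measure $\omega=\delta_P$ of a locally finite set
$P\subset\R^d$, and $t.\delta_P:=\delta_{P-t}$. A point process is a
Borel probability measure $\eta$ on configurations. Put
\[
    N_f(\omega):=\int f\,d\omega,
    \qquad
    \widehat f(\xi):=\int f(x)e^{-2\pi i\langle x,\xi\rangle}\,dx .
\]
If $\eta$ is translation-invariant with local second moments, then
$N_f$ has mean $\rho\int f$, where $\rho$ is the intensity, and
\begin{equation}\label{eq:bartlett}
    \Var_\eta(N_f)=\int|\widehat f|^2\,d\sigma_\eta
    \qquad(f\in\mathcal S(\R^d))
\end{equation}
for a unique positive translation-bounded measure $\sigma_\eta$, the
\emph{Bartlett spectrum} \cite[Section~8.2]{DVJ03}. One calls $\eta$
\emph{stealthy} when some neighborhood of $0$ is $\sigma_\eta$-null.

Let $\R^d$ act on a standard probability space $(X,\mu)$ by a jointly
Borel measure-preserving action. We call this an
\emph{$\R^d$-space}, and we freely discard invariant null sets.
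A Borel set $Y\subset X$ is a \emph{Delone cross-section} if the sets
\[
    Y_x:=\{t\in\R^d:t.x\in Y\}
\]
are separated and relatively dense, with constants independent of
$x$. The map $\kappa_Y(x):=\delta_{Y_x}$ is then Borel and
equivariant, and $(\kappa_Y)_*\mu$ is an invariant point process with
positive intensity and local second moments. Its Bartlett spectrum
is denoted by $\sigma_Y$. We call $Y$ \emph{stealthy} if this process
is stealthy, and \emph{generating} if $\kappa_Y$ is injective off an
invariant null set.

\subsection{Lattice induction and the main results}

Suppose that a full-rank lattice $\Gamma<\R^d$ acts on a standard
probability space $(Z,\nu)$ by measure-preserving Borel maps. The
space $\Ind_\Gamma^{\R^d}(Z)$ consists of the classes $[t,z]$ of
pairs in $\R^d\times Z$, with identification and action
\[
    [t+\gamma,z]=[t,\gamma.z]\quad(\gamma\in\Gamma),
    \qquad
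    u.[t,z]=[t+u,z]\quad(u\in\R^d).
\]
As a probability space it is $D\times Z$, where $D$ is a fundamental
domain with normalized Lebesgue measure. An $\R^d$-space isomorphic
to one of these is \emph{lattice-induced}.

Our aim is a new proof of the following result,
\cite[Theorem~1.1]{Bjo26}.

\begin{theorem}[Bj\"orklund]\label{thm:main}
\leavevmode
\begin{enumerate}
\item In any dimension $d\geq1$, a lattice-induced $\R^d$-space has
a generating stealthy Delone cross-section.
\item Suppose that an ergodic translation-invariant point process
$\eta$ on $\R$ has local second moments, intensity $\rho>0$, and
\begin{equation}\label{eq:inverse-square}
    \int_{0<|\xi|<1}\xi^{-2}\,d\sigma_\eta(\xi)<\infty .
\end{equation}
Then its translation action is lattice-induced and has a nonzero
eigenvalue.
\end{enumerate}
Hence, among ergodic $\R$-spaces, the lattice-induced ones are exactly
those with a generating stealthy Delone cross-section.
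\end{theorem}

Part~(1) is Theorem~\ref{thm:realization}, part~(2) is
Theorem~\ref{thm:converse}, and the last assertion is
Corollary~\ref{cor:characterization}.

In \cite[Theorem~1.2]{Bjo26}, a continuous Bartlett component is
found for a suitably chosen cross-section, by differentiating the
points with respect to a parameter. It turns out that no choice is
needed. Let $\Gamma^*$ be the dual lattice, let $\mathfrak m$ be a
finite measure on $\R^d/\Gamma^*$ representing the maximal spectral
type of $\Gamma$ on $L^2_0(Z,\nu)$, and let $\widetilde{\mathfrak m}$
be its periodic lift to $\R^d$.

\begin{theorem}[Generation forces a continuous component]
\label{thm:continuous}
Let $(Z,\nu)$ be weakly mixing and not a single atom. For every
generating Delone cross-section $Y$ of $\Ind_\Gamma^{\R^d}(Z)$,
\[
    \sigma_Y=\sigma_Y^{\mathrm{tor}}+\sigma_Y^Z,
    \qquad
    \supp\sigma_Y^{\mathrm{tor}}\subset\Gamma^*\setminus\{0\},
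    \qquad
    0\neq\sigma_Y^Z\ll\widetilde{\mathfrak m},
\]
and $\sigma_Y^Z$ has no atoms.
\end{theorem}

The further results of \cite{Bjo26}, on density bounds, random
measures and other groups, are not treated here.

\subsection{Earlier work}

Nonperiodic subsets of the line with a spectral gap were constructed
by Kolountzakis and Lev \cite{KL16}, following Kargaev, and by Kurasov
and Sarnak \cite{KS20}. The only earlier proof of
Theorem~\ref{thm:main}(1) known to us is the one in \cite{Bjo26}. The
companion paper \cite{Bjo26b} realizes more general actions, but with
finite-order vanishing in place of a gap. We retain Bj\"orklund's
plan: interpolate an orbit by a band-limited function, intersect its
graph with that of a periodic function, and stack the resulting sets
in layers.

Representing a band-limited signal by its crossings with a sinusoid
is classical in communication theory; see Bar-David \cite{BD74} and
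Logan \cite{Log84}. As we recall it, Logan's paper, whose text we
have not been able to recheck, contains both the spectral gap of the
centered counting function and a simple recovery of the signal when
the carrier frequency exceeds three times the top frequency of the
signal. We therefore claim no priority for Lemma~\ref{lem:crossings}.
Our contribution is to prove it in a few lines and to pair it with an
interpolation kernel for which it yields the realization theorem.

The eigenvalue in part~(2) is also essentially known from earlier
work. Aizenman, Goldstein and Lebowitz \cite[Theorem~2.1]{AGL01}
proved that bounded number variance gives a circle factor of period
$1/\rho$. Their method is to reduce a stationary primitive of the
centered process modulo one, an idea found for discrete time in
Hal\'asz \cite{Hal76}. We use the same idea, with an Abel mean where
\cite{AGL01} has a Ces\`aro mean. None of the results mentioned in
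this subsection is assumed below.

\subsection{Proof ideas and organization}

If $h=\cos2\pi\theta$, then $\cos14\pi x=h(x)$ exactly when
$7x+\theta(x)$ or $7x-\theta(x)$ is an integer. For the functions $h$
that we use, both expressions increase with $x$, so the solutions
form a Delone set with counting function
\[
    \lfloor7x+\theta(x)\rfloor+\lfloor7x-\theta(x)\rfloor
    =14x-1+\sum_{k\geq1}\frac{2}{\pi k}\,T_k(h(x))\sin14\pi kx .
\]
Here $T_k$ is the Chebyshev polynomial of degree $k$. If the
frequencies of $h$ lie in $[-2,2]$, those of the $k$th term lie in
$\pm[5k,9k]$. No term reaches the origin, which gives the gap. The
first term does not overlap the others, so the crossings determine
$h$; the integer $7$ is the smallest for which this separation holds.
Finally, we choose $h$ to vanish exactly on $\frac12+\Z$, so that $h$
determines the lattice as well as the orbit.

These observations replace the use in \cite{Bjo26} of Rouch\'e's
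theorem, of a contour integral of the logarithmic derivative, and of
Hadamard factorization, together with the growth estimates in the
complex plane that they require. No small parameter or second marker
frequency is needed. In the converse, we construct an eigenfunction of
the flow directly, and it satisfies its equation for all times at
once. This avoids the auxiliary time map, the coboundary criterion,
the extraction of a spectral atom and the choice of a pointwise
representative.

Section~\ref{sec:prelim} contains preliminaries, and
Section~\ref{sec:converse} the converse. The realization theorem is
proved in Sections~\ref{sec:line} and~\ref{sec:layers}, and
Theorem~\ref{thm:continuous} in Section~\ref{sec:continuous}.

\section{Spectra and induced actions}\label{sec:prelim}

\subsection{Band-limited functions}

For a tempered distribution $h$ on $\R$, write
$\spec h:=\supp\widehat h$. We use three textbook facts about bounded
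functions.
\begin{enumerate}
\item[(F1)] If uniformly bounded functions with spectra in a closed
set $K$ converge almost everywhere, then the limit has spectrum in
$K$. This follows from dominated convergence.
\item[(F2)] If $g$ and $h$ have compact spectra, then
$\spec(gh)\subset\spec g+\spec h$, since
$\widehat{gh}=\widehat g*\widehat h$.
\item[(F3)] If $h$ is continuous and $\spec h\subset[-B,B]$, then $h$
is smooth and $\|h'\|_\infty\leq2\pi B\|h\|_\infty$. This is
Bernstein's inequality \cite[Chapter~11]{Boa54}.
\end{enumerate}

\subsection{Circle factors}

The next lemma is standard.

\begin{lemma}\label{lem:circle}
Let $(X,\mu)$ be an $\R$-space, let $a>0$, and let
$p:X\to\R/a\Z$ be a Borel map with $p(t.x)=p(x)+t$ for all $t$ and
$x$. Then $(X,\mu)$ is induced from $a\Z$.
\end{lemma}

\begin{proof}
The Borel set $Z:=p^{-1}(0)$ is $a\Z$-invariant. Let
$\tau(x)\in[0,a)$ represent $p(x)$, and put
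$r(x):=(-\tau(x)).x\in Z$. The equivariant map $[t,z]\mapsto t.z$
from $\Ind_{a\Z}^{\R}(Z)\cong[0,a)\times Z$ to $X$ has the Borel
inverse $(\tau,r)$. Since $r(a.x)=a.r(x)$, the measure $\nu:=r_*\mu$
is $a\Z$-invariant. For a Borel set $B\subset Z$, the measure
$I\mapsto\mu(I.B)$ on $[0,a)$ has total mass $\nu(B)$, and it gives
equal mass to intervals which are translates of each other. Hence
$\mu(I.B)=\nu(B)|I|/a$, so $\mu$ is the induced measure.
\end{proof}

\section{The converse in dimension one}\label{sec:converse}

\begin{theorem}\label{thm:converse}
Under the hypotheses of Theorem~\ref{thm:main}(2), there are an
invariant conull Borel set $X_0$ of configurations and a Borel
function $Q:X_0\to\R$ such that
\begin{equation}\label{eq:phase}
    Q(t.\omega)\equiv Q(\omega)+\rho t\pmod 1
    \qquad(t\in\R,\ \omega\in X_0).
\end{equation}
Thus $\pm\rho$ are eigenvalues, and the action is induced from
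$\rho^{-1}\Z$.
\end{theorem}

\begin{proof}
First, $\sigma_\eta(\{0\})=0$. Indeed, take $f\in\mathcal S(\R)$ with
$\int f=1$, and put $f_T:=T^{-1}\int_0^Tf(\,\cdot-t)\,dt$. Then
$\sigma_\eta(\{0\})\leq\Var_\eta(N_{f_T})$ by \eqref{eq:bartlett},
and this tends to $0$ as $T\to\infty$ by the mean ergodic theorem.
By \eqref{eq:inverse-square} and translation boundedness, the
function $1/\xi$ therefore belongs to $L^2(\sigma_\eta)$.

We work on the invariant set where
$\int(1+x^2)^{-1}\,d\omega<\infty$. It is conull because this
integral has finite mean. Put $d\omega^\circ:=d\omega-\rho\,dx$ and
\[
    Q_\varepsilon(\omega)
    :=\int_{[0,\infty)}e^{-\varepsilon x}\,d\omega^\circ(x)
    \qquad(\varepsilon>0).
\]
Fix a smooth nondecreasing $\chi$ which is $0$ on $(-\infty,0]$ and
$1$ on $[1,\infty)$. Then
$g_\varepsilon(x):=\chi(x)e^{-\varepsilon x}$ is a Schwartz function,
and integration by parts gives
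\[
    \widehat{g_\varepsilon}(\xi)
    =\frac1{\varepsilon+2\pi i\xi}
     \int_0^1\chi'(x)e^{-(\varepsilon+2\pi i\xi)x}\,dx .
\]
For $\xi\neq0$ this is at most $1/|\xi|$ in modulus and converges as
$\varepsilon\downarrow0$. It therefore converges in
$L^2(\sigma_\eta)$. By \eqref{eq:bartlett},
$\int g_\varepsilon\,d\omega^\circ$ converges in $L^2(\eta)$, and
hence almost surely along some sequence $\varepsilon_j\downarrow0$.
It differs from $Q_\varepsilon(\omega)$ by
$\int_{[0,1]}(1-\chi(x))e^{-\varepsilon x}\,d\omega^\circ(x)$, which
converges for every $\omega$. So the Borel set $X_0$ on which the
finite limit $Q:=\lim_jQ_{\varepsilon_j}$ exists is conull.

For every $\omega$ and every $t>0$,
\[
    Q_\varepsilon(\omega)-e^{-\varepsilon t}Q_\varepsilon(t.\omega)
    =\int_{[0,t)}e^{-\varepsilon x}\,d\omega^\circ(x)
    \longrightarrow\omega([0,t))-\rho t
    \qquad(\varepsilon\downarrow0).
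\]
Hence $\omega\in X_0$ if and only if $t.\omega\in X_0$, so $X_0$ is
invariant. As $\omega([0,t))$ is an integer, \eqref{eq:phase} holds
for $t>0$, and therefore for all $t$. The functions $e^{\pm2\pi iQ}$
are the required eigenfunctions, and Lemma~\ref{lem:circle} applies
to $Q/\rho$ modulo $\rho^{-1}\Z$.
\end{proof}

\section{The construction on the line}\label{sec:line}

\begin{theorem}[Coding by crossings]\label{thm:line}
Given a Borel automorphism $S$ of a standard Borel space $Z$, there
are sets $L_z\subset\R$, with $\{(x,z):x\in L_z\}$ Borel, such that
for all $z,w\in Z$ and $u\in\R$:
\begin{enumerate}
\item $L_z$ is $\frac1{21}$-separated and meets every interval of
length $\frac17$;
\item $L_{Sz}=L_z-1$;
\item if $L_w=L_z-u$, then $u\in\Z$ and $w=S^uz$;
\item $\widehat{\delta}_{L_z}=14\,\delta_0$ on $(-5,5)$.
\end{enumerate}
\end{theorem}

\subsection{The crossing identity}

Let $\mathcal B$ be the set of continuous functions
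$h:\R\to[0,\frac12]$ with $\spec h\subset[-2,2]$. For
$h\in\mathcal B$, put
\[
    C(h):=\{x\in\R:\cos14\pi x=h(x)\}.
\]

\begin{lemma}\label{lem:crossings}
Let $g,h\in\mathcal B$ and $u\in\R$.
\begin{enumerate}
\item[(a)] $C(h)$ is $\frac1{21}$-separated and meets every interval
of length $\frac17$.
\item[(b)] In the sense of distributions,
\[
    \widehat\delta_{C(h)}=14\,\delta_0\ \text{ on }(-5,5),
    \qquad
    \widehat\delta_{C(h)}(\xi)=2\xi\,\widehat h(\xi-7)
    \ \text{ on }(0,10).
\]
\item[(c)] If $C(g)=C(h)-u$, then $g=h(\,\cdot+u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\theta:=\frac1{2\pi}\arccos h$ takes values in
$[\frac16,\frac14]$. By (F3), $|h'|\leq2\pi$, so
$|\theta'|\leq2/\sqrt3<7$. Thus
\[
    \varphi_\pm(x):=7x\pm\theta(x)
\]
are increasing homeomorphisms of $\R$, and
$C(h)=\varphi_+^{-1}(\Z)\cup\varphi_-^{-1}(\Z)$. For $n\in\Z$, the
point $\varphi_\pm^{-1}(n)$ lies in
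$\frac17\bigl(n\mp[\frac16,\frac14]\bigr)$. All these points are
therefore distinct, and the distance between consecutive ones lies
in $[\frac1{21},\frac2{21}]$.

(b) It follows that $\delta_{C(h)}$ is the distributional derivative
of $M:=\lfloor\varphi_+\rfloor+\lfloor\varphi_-\rfloor$. Recall the
sawtooth expansion
\[
    \lfloor y\rfloor=y-\frac12+\sum_{k\geq1}\frac{\sin2\pi ky}{\pi k}
    \qquad(y\notin\Z),
\]
in which the series has uniformly bounded partial sums. The Chebyshev
polynomial $T_k$ has degree $k$ and satisfies
$T_k(\cos\alpha)=\cos k\alpha$, so
\[
    \sin2\pi k\varphi_+(x)+\sin2\pi k\varphi_-(x)
    =2\cos(2\pi k\theta(x))\sin14\pi kx
    =2\,T_k(h(x))\sin14\pi kx .
\]
Hence, for $x\notin C(h)$,
\begin{equation}\label{eq:key}
    M(x)=14x-1+\sum_{k\geq1}\frac2{\pi k}\,T_k(h(x))\sin14\pi kx ,
\end{equation}
and this series also has uniformly bounded partial sums.

By (F2), $\spec T_k(h)\subset[-2k,2k]$, so the $k$th term has
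spectrum in $\{5k\leq|\xi|\leq9k\}$. By (F1), the whole series has
spectrum in $\{|\xi|\geq5\}$, and the sum over $k\geq2$ has spectrum
in $\{|\xi|\geq10\}$. Thus only $14x-1$ contributes to $\widehat M$
on $(-5,5)$. On $(0,10)$, the only contribution comes from
$\frac1{\pi i}h(x)e^{14\pi ix}$, the positive-frequency half of the
term $k=1$. Differentiating $M$ gives both formulas.

(c) Translating a set by $-u$ multiplies the Fourier transform of its
counting measure by $e^{2\pi iu\xi}$. So (b) gives
\[
    \widehat g(\xi-7)=e^{2\pi iu\xi}\,\widehat h(\xi-7)
\]
on $(0,10)$. Both sides are supported in $[5,9]$, so they agree on
$\R$. This says that $g(x)=e^{14\pi iu}h(x+u)$. Since $g,h\geq0$, it
remains to take absolute values.
\end{proof}

\subsection{Orbit coding and recovery}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
The Fej\'er kernel
\[
    \psi(x):=\Bigl(\frac{\sin2\pi x}{2\pi x}\Bigr)^2
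\]
is nonnegative, has spectrum $[-2,2]$, equals $1$ at $0$, and
vanishes exactly on $\frac12\Z\setminus\{0\}$. The identity
$\sum_n(x-n)^{-2}=\pi^2/\sin^2\pi x$ gives
$\sum_n\psi(x-n)=\cos^2\pi x\leq1$. Fix a Borel injection
$b:Z\to(0,\frac12]$ and define
\[
    h_z(x):=\sum_{n\in\Z}b(S^nz)\,\psi(x-n),
    \qquad
    L_z:=C(h_z).
\]
The series converges locally uniformly, with partial sums in
$[0,\frac12]$. Hence $h_z(x)$ is jointly Borel, and
$h_z\in\mathcal B$ by (F1). Properties (1) and (4) now follow from
Lemma~\ref{lem:crossings}, and (2) follows from
$h_{Sz}=h_z(\,\cdot+1)$.

For (3), note that $h_z(n)=b(S^nz)$ for $n\in\Z$. Since $b>0$, the
zero set of $h_z$ is exactly $\frac12+\Z$. If $L_w=L_z-u$, then
$h_w=h_z(\,\cdot+u)$ by Lemma~\ref{lem:crossings}(c). Comparing zero
sets gives $u\in\Z$. Evaluating at $0$ then gives $b(w)=b(S^uz)$, so
$w=S^uz$.
\end{proof}

\section{Layers and the realization theorem}\label{sec:layers}

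The passage to $\R^d$ is the layering argument of
\cite[Section~6]{Bjo26}, which we give in full. For $d=1$ there is a
single layer, and the transverse variables should be omitted.

\begin{theorem}\label{thm:realization}
Let $\Gamma=A\Z^d$ with $A\in\mathrm{GL}_d(\R)$, and put
$\Omega:=(-5,5)\times(-1,1)^{d-1}$. Every space
$\Ind_\Gamma^{\R^d}(Z)$ has a Delone cross-section $Y$ such that
$\kappa_Y$ is injective and $\sigma_Y(A^{-\mathsf T}\Omega)=0$.
\end{theorem}

\begin{proof}
The reparametrized action $(t,x)\mapsto(At).x$ is induced from
$\Z^d$. Passing from it to the original action applies $A$ to all
return-time sets. This preserves the Delone property and injectivity,
and by \eqref{eq:bartlett} it carries the gap $\Omega$ to
$A^{-\mathsf T}\Omega$. So we may assume that $A$ is the identity.

Apply Theorem~\ref{thm:line} to $Sz:=e_1.z$, and put
\[
    P_z:=\{(x,m)\in\R\times\Z^{d-1}:x\in L_{(0,m).z}\},
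    \qquad
    Y:=\{[t,z]:t\in P_z\}.
\]
Property (2) gives $P_{\gamma.z}=P_z-\gamma$ for $\gamma\in\Z^d$. The
condition $t\in P_z$ therefore depends only on the class $[t,z]$, and
\[
    Y_{[t,z]}=P_z-t .
\]
The set $Y$ is Borel in $[0,1)^d\times Z$. By property (1), each $P_z$
is $\frac1{21}$-separated and comes within distance $\sqrt d$ of
every point. Thus $Y$ is a Delone cross-section.

\emph{Injectivity.} Suppose that $P_w-t'=P_z-t$, and write
$t-t'=(u,v)\in\R\times\R^{d-1}$. Both $P_w$ and $P_z$ project onto
$\Z^{d-1}$, so $v\in\Z^{d-1}$. The layer over $0$ of the equality
$P_w=P_z-(u,v)$ reads $L_w=L_{(0,v).z}-u$. By property (3), $u\in\Z$
and $w=(u,v).z$. Hence $[t',w]=[t,z]$.

\emph{The gap.} Let $\widehat f\in C_c^\infty(\Omega)$ and put
$g(y):=\int f(x,y)\,dx$. Each $f(\,\cdot\,,m)$ has spectrum in
$(-5,5)$, and $\widehat g=\widehat f(0,\,\cdot\,)$ vanishes on
$\Z^{d-1}\setminus\{0\}$. Property (4) and Poisson summation give
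\[
    \sum_{p\in P_z}f(p)
    =14\sum_{m\in\Z^{d-1}}g(m)
    =14\,\widehat g(0)
    =14\int f .
\]
This applies equally to every translate of $f$, so $N_f\circ\kappa_Y$
is constant. By \eqref{eq:bartlett},
$\int|\widehat f|^2\,d\sigma_Y=0$ for all such $f$, and hence
$\sigma_Y(\Omega)=0$.
\end{proof}

\begin{corollary}\label{cor:characterization}
An ergodic $\R$-space has a generating stealthy Delone cross-section
precisely when it is lattice-induced.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:realization}. Conversely, if $Y$ is
a stealthy Delone cross-section, then $(\kappa_Y)_*\mu$ satisfies the
hypotheses of Theorem~\ref{thm:converse}. Apply
Lemma~\ref{lem:circle} to $\rho^{-1}Q\circ\kappa_Y$ modulo
$\rho^{-1}\Z$, on the invariant conull set $\kappa_Y^{-1}(X_0)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Continuous Bartlett components}\label{sec:continuous}

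Linear statistics separate configurations. If all of them are
invariant under $\Gamma$, then so is the configuration itself. The
same principle underlies the equivalence of pure point diffraction
and pure point dynamical spectrum \cite{Gou03,BL04}.

\begin{proof}[Proof of Theorem~\ref{thm:continuous}]
Write $X=D\times Z$ for the induced space, so that
$\gamma.(t,z)=(t,\gamma.z)$ for $\gamma\in\Gamma$. For $F\in L^2(X)$,
put $U_tF(x):=F((-t).x)$, and define the spectral measure
$\varsigma_F$ by
$\langle U_tF,F\rangle=\int e^{2\pi i\langle t,\xi\rangle}\,
d\varsigma_F(\xi)$. Let $f(x):=e^{-\pi\|x\|^2}$, and let $F$ be
$N_f\circ\kappa_Y$ minus its mean. Polarizing \eqref{eq:bartlett}
gives $\varsigma_F=|\widehat f|^2\sigma_Y$.

Put $F_0(t):=\int F(t,z)\,d\nu(z)$ and $F_1:=F-F_0$. Then $F_0$ is
the orthogonal projection of $F$ onto the invariant subspace
$L^2(\R^d/\Gamma)$, so $\varsigma_F=\varsigma_{F_0}+\varsigma_{F_1}$.
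Define
\[
    \sigma_Y^{\mathrm{tor}}:=|\widehat f|^{-2}\varsigma_{F_0},
    \qquad
    \sigma_Y^Z:=|\widehat f|^{-2}\varsigma_{F_1}.
\]
As $F_0$ is a mean-zero function on the torus, the first measure is
carried by $\Gamma^*\setminus\{0\}$.

Let $q:\R^d\to\R^d/\Gamma^*$ be the quotient map. Comparing Fourier
coefficients shows that $q_*\varsigma_{F_1}$ is the average over
$t\in D$ of the $\Gamma$-spectral measures of the functions
$F_1(t,\,\cdot\,)\in L^2_0(Z,\nu)$. Hence
$q_*\varsigma_{F_1}\ll\mathfrak m$. If $\widetilde{\mathfrak m}(B)=0$,
then $\mathfrak m(q(B))=0$, and so
$\varsigma_{F_1}(B)\leq q_*\varsigma_{F_1}(q(B))=0$. Thus
$\sigma_Y^Z\ll\widetilde{\mathfrak m}$. By weak mixing,
$\mathfrak m$ has no atoms, so neither has $\sigma_Y^Z$.

Suppose that $\sigma_Y^Z=0$, so that $\sigma_Y$ is carried by
$\Gamma^*$. For $\gamma\in\Gamma$ and $g\in C_c^\infty(\R^d)$, the
Fourier transform of $g-g(\,\cdot-\gamma)$ vanishes on $\Gamma^*$.
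The corresponding linear statistic thus has mean and variance zero,
which means that $N_g(\kappa_Y(\gamma.x))=N_g(\kappa_Y(x))$ almost
everywhere. Countably many such $g$ separate configurations, and $Y$
is generating, so $\gamma.x=x$ almost everywhere. Hence $\Gamma$ acts
trivially on $(Z,\nu)$. By ergodicity $\nu$ is then a point mass,
contrary to assumption.
\end{proof}

\end{document}
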